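\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The inertia bound of almost every graph is asymptotically at least half its clique cover number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inertia bound of a graph is never larger than its clique cover number. We show that for almost every graph no choice of weights improves on the clique cover number by more than a factor of $2+o(1)$. This follows from an asymptotically exact result: in the random graph $G(n,p)$, the least number of positive eigenvalues of a weight matrix whose support contains $cn$ disjoint edges is $(1+o(1))cn/(2\log_{1/p}n)$, for fixed $0<c<1/2$. If the negative eigenvalues are within a factor $o(\log n)$ of one another, then weights give no asymptotic improvement at all. We also show that the inertia bound is tight for the Paley graph on 13 vertices, which answers a question of Sinkovic.
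\end{abstract}

\section{Introduction}\label{sec:intro}

The signs of the eigenvalues of a matrix limit the size of its zero principal submatrices, and so they can be used to bound the independence number $\alpha(G)$ of a graph. A \emph{weight matrix} of $G$ is a Hermitian matrix $W$, indexed by the vertices, whose entry $w_{ij}$ is zero unless $ij$ is an edge. The inertia bound of Cvetkovi\'c says that
$$\alpha(G)\leq n_{\geq 0}(W),$$
where $n_{\geq0}(W)$ counts the nonnegative eigenvalues (see \cite{godsilroyle,tze}). We write $\iota(G)$ for the least value of the right-hand side. One choice of weights is always available. Partition the vertices into cliques, give weight 1 to the edges inside the parts, and give weight 0 to the rest. Each part contributes one nonnegative eigenvalue, so, as Alon observed (see \cite{kw}),
$$\alpha(G)\leq\iota(G)\leq\overline{\chi}(G),$$
where $\overline\chi(G)$ is the clique cover number.

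Godsil asked whether the first inequality is always an equality. Sinkovic \cite{sinkovic} showed that for real weights it fails for Paley 17. He asked how large the gap can be, and whether equality holds for Paley 13. Large gaps were found by Kwan and Wigderson \cite{kw} and by Tang, Zhang and Elphick \cite{tze}. Kwan and Wigderson conjectured that the inertia bound of a random graph is at least a constant times $n/\log n$, and Chen and Zhang \cite{cz} recently proved this with an unspecified constant. Thus a typical graph lies near the upper end of the range above, and the natural comparison is with $\overline\chi$.

\begin{question}\label{qu:main}
For a typical graph, how much better than a partition into cliques can a weight matrix be?
\end{question}

We show that the gain is at most a factor of two. Fix $0<p<1$, let $G=G(n,p)$, and put $\ell=\log_{1/p}n$. Let $\mu(W)$ be the largest number of disjoint edges with nonzero weight. We prove that, with high probability, every weight matrix of $G$ has at least
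$$\frac{\mu(W)-o(n)}{2\ell}$$
positive eigenvalues, and that the constant 2 is best possible (Theorem \ref{thm:main}). It follows that
$$\left(\tfrac12-o(1)\right)\overline\chi(G)\leq\iota(G)\leq\overline\chi(G)$$
(Theorem \ref{thm:half}). We remove the factor $\frac12$ for weight matrices whose negative eigenvalues are within a factor $o(\log n)$ of one another (Theorem \ref{thm:conditioned}). We have not been able to remove it for all weight matrices. Finally, we give a real weight matrix for Paley 13 which attains the independence number (Theorem \ref{thm:paley}).

We use two ideas of Chen and Zhang: a diagonal scaling, and a cutting argument with the log-determinant as potential. The new ingredient is Lemma \ref{lem:container}. It locates nearly all the large entries of a Gram matrix at a cost of about $\log_2 n$ bits per vertex, which is also the cost of writing down a partition into small cliques.

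\section{Preliminaries}\label{sec:prelim}

Let $A$ be a Hermitian matrix. We write $n_+(A)$ for its number of positive eigenvalues and $\|A\|_F$ for its Frobenius norm. Its spectral parts are the positive semidefinite matrices $A_+$ and $A_-$ with $A=A_+-A_-$ and $A_+A_-=0$. The number $n_+$ is unchanged when $A$ is replaced by $DAD$ with $D$ positive diagonal. It cannot increase on passing to a principal submatrix or to a limit. We put $\ip xy=x^*y$. In this paper a \emph{Gram matrix} is a positive semidefinite matrix whose diagonal entries are at most 1.

Our lower bounds hold for Hermitian weights and our constructions are real, so all the results also hold if only real weights are allowed.

\begin{observation}\label{obs:generic}
Every graph $G$ has a weight matrix $W$ with $n_{\geq0}(W)=\iota(G)$ in which every edge has nonzero weight.
\end{observation}

\begin{proof}
Negative eigenvalues stay negative under a small change of the weights.
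\end{proof}

Diagonal scaling was first applied to the inertia bound in \cite{kw}. The next lemma adapts the normalization in \cite{cz} to matrices which may be singular.

\begin{lemma}\label{lem:scale}
Let $W$ be a weight matrix of $G$. There are Gram matrices $P$ and $N$ such that $P-N$ is a weight matrix of $G$ and
$$PN=0,\qquad \tr P=\tr N=2\mu(W),\qquad \rank P\leq n_+(W).$$
\end{lemma}

\begin{proof}
We may assume that $m=2\mu(W)$ is positive. Let $W'$ be the principal submatrix on the vertices of a matching of $\mu(W)$ edges with nonzero weight. Let $\mathcal O$ be the closure of the set of matrices $DW'D$, where $D$ is positive diagonal with determinant 1. The absolute value of the product of the weights on the matching is constant on $\mathcal O$, so no member of $\mathcal O$ has a zero row.

For a matrix $A$ with zero diagonal, $\tr A_+$ is half the trace norm. So we can choose $A\in\mathcal O$ with $\tr A_+$ least. Put $h_i=(A_+)_{ii}=(A_-)_{ii}$. This is positive because row $i$ is nonzero. Let $g$ be the geometric mean of the $h_i$, and let $D$ be diagonal with entries $\sqrt{g/h_i}$. Then $DAD\in\mathcal O$ and $DAD\preceq DA_+D$, so
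$$\sum_i h_i=\tr A_+\leq\tr (DAD)_+\leq\tr(DA_+D)=mg.$$
By the inequality of arithmetic and geometric means, every $h_i$ equals $g$. Take $P=A_+/g$ and $N=A_-/g$, extended by zeros to the other vertices.
\end{proof}

The Cauchy--Schwarz inequality, applied to the eigenvalues, gives the following.

\begin{observation}\label{obs:rank}
If $P$ is positive semidefinite, then $(\tr P)^2\leq\|P\|_F^2\,\rank P$.
\end{observation}

So a weight matrix with few positive eigenvalues yields a Gram matrix $P$ with many large entries. Since $PN=0$, much of $\|P\|_F^2$ comes from positions where $P$ and $N$ differ, and these positions are edges. We will show that these edges have a short description, whereas a large set of edges in a random graph has none. Golovnev, Regev and Weinstein \cite{grw} use a count of this kind for matrices of low rank.

\section{Subgraphs of a random graph}\label{sec:random}

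In Sections \ref{sec:random}--\ref{sec:optimal}, $G=G(n,p)$ has vertex set $V$, and $p$ is fixed. Logarithms are to base 2, and
$$L=\log n,\qquad \ell=L/\log(1/p).$$
An event holds \emph{with high probability} if its probability tends to 1 as $n\to\infty$.

A \emph{code} assigns a set $B_w$ to each word $w$ in a prefix-free family of binary words. The length of $w$ is $|w|$.

\begin{lemma}\label{lem:code}
Let $\Omega$ contain each element of a finite set independently with probability $q$, where $0<q<1$, and fix a code for subsets of that set. There is a random variable $\xi\geq0$, with $\Pr(\xi>t)\leq2^{-t}$ for all $t\geq 0$, such that
$$|B_w|\log(1/q)\leq|w|+\xi\qquad\text{whenever }B_w\subseteq\Omega.$$
\end{lemma}

\begin{proof}
Let $\Xi$ be the sum of $2^{-|w|}q^{-|B_w|}$ over the words with $B_w\subseteq\Omega$. Kraft's inequality gives $\E\,\Xi=\sum_w2^{-|w|}\leq1$. Put $\xi=\log\max\{1,\Xi\}$ and apply Markov's inequality.
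\end{proof}

The entries of a matrix can have many different sizes, and we describe them in order of size. Fix $0<\varepsilon\leq1/20$ and put
$$\tau_s=(1-\varepsilon)^s,\qquad\eta_s=\varepsilon\tau_s\qquad(1\leq s\leq S),$$
where $S$ is least with $\tau_S\leq n^{-1/2}$. Constants in $O(\cdot)$ and rates in $o(\cdot)$ may depend on $p$ and $\varepsilon$, but never on the matrices under discussion. Thus $S=O(L)$ and $\sum_{s\geq t}\tau_s^2=O(\tau_t^2)$.

A \emph{decoder} is a deterministic rule which works in rounds $1,\dots,S$. In each round it reads a binary message and outputs a set. It remembers the earlier messages, and it can tell where the current message ends. Hence, for each $s$, the first $s$ messages together with the output of round $s$ form a code. If the message in round $s$ has $b_s$ bits, then the \emph{cost} of the messages is
$$\sum_s b_s\tau_s^2.$$

\begin{lemma}\label{lem:cost}
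Fix a decoder which depends only on $n$ and $\varepsilon$ and outputs sets $F_s$ of unordered pairs of vertices. With high probability $G$ has the following property. Let $a_e\in[0,1]$ for each unordered pair $e$. Suppose that there are messages of cost $b$ such that every $F_s$ consists of edges of $G$ and contains all but at most $d_s$ of the pairs with $a_e\geq\tau_s$. Then
$$\sum_e a_e^2\leq\frac1{(1-\varepsilon)^2}\left(\frac{b+L}{\log(1/p)}+\sum_s d_s\tau_s^2\right)+n.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:code} to $\Omega=E(G)$ for each $s$. With probability at least $1-S/n$, every output $F_s\subseteq E(G)$ satisfies
$$|F_s|\log(1/p)\leq b_1+\dots+b_s+L.$$
Put $u_s=\tau_s^2-\tau_{s+1}^2$ for $s<S$ and $u_S=\tau_S^2$, so that $\sum_{s\geq t}u_s=\tau_t^2$. The pairs with $a_e<\tau_S$ contribute at most $n$ to the sum. For any other pair, let $t$ be least with $a_e\geq\tau_t$. Then $(1-\varepsilon)^2a_e^2\leq\sum_{s\geq t}u_s$. So these pairs contribute at most $(1-\varepsilon)^{-2}\sum_su_s(|F_s|+d_s)$. Substitute the bound on $|F_s|$ and change the order of summation.
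\end{proof}

Naming an arbitrary vertex takes about $L$ bits. Choosing from a short list is much cheaper.

\begin{observation}\label{obs:list}
Let $h\geq1$. Suppose that in round $s$ the decoder knows an ordered set $T_s$ of size $O(hL^2/\tau_s^2)$. Then multisets of $k_s$ elements of $T_s$, one multiset in each round, can be sent at total cost
$$O\Big(\big(h+\textstyle\sum_sk_s\tau_s^2\big)\log L\Big).$$
\end{observation}

\begin{proof}
Split $T_s$ into consecutive blocks of size $\lceil L^3\rceil$, the last one possibly smaller. For each block, send the positions of the chosen elements within the block, followed by an end mark. This takes $O((k_s+1+|T_s|/L^3)\log L)$ bits. Multiply by $\tau_s^2$ and sum over the $O(L)$ rounds.
\end{proof}

Our second use of Lemma \ref{lem:code} is a form of the sample compression argument of Littlestone and Warmuth \cite{lw}.

\begin{lemma}\label{lem:sample}
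Fix ordered sets $T_s$ of size $O(L^2/\tau_s^2)$. Fix also, for each $s$, a rule which assigns a set $B_s\subseteq V$ to each choice of multisets from $T_1,\dots,T_s$. Let $R$ contain each vertex independently with probability $\theta\in(0,1)$. Suppose that multisets of sizes $k_1,\dots,k_S$ are chosen, depending on $R$, so that every $B_s$ is disjoint from $R$. Then
$$\E\sum_s|B_s|\tau_s^2=O\Big(\theta^{-1}\big(1+\E\textstyle\sum_sk_s\tau_s^2\big)\log L\Big).$$
\end{lemma}

\begin{proof}
Encode the multisets as in Observation \ref{obs:list}, using $b_s$ bits in round $s$. Apply Lemma \ref{lem:code} to $\Omega=V\setminus R$. Since $\log(1/(1-\theta))\geq\theta$ and $\E\,\xi\leq2$, we get
$$\theta\,\E|B_s|\leq\E(b_1+\dots+b_s)+2.$$
Multiply by $\tau_s^2$, sum over $s$, and use Observation \ref{obs:list} with $h=1$.
\end{proof}

The last lemma of this section is a standard calculation. It supplies the matrices which show that our bound on $n_+$ is sharp.

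\begin{lemma}\label{lem:biclique}
Fix $0<\delta<1$ and let $t=\lfloor(2-\delta)\ell\rfloor$. With high probability all but $o(n)$ vertices of $G$ can be covered by disjoint copies of $K_{t,t}$, not necessarily induced.
\end{lemma}

\begin{proof}
Let $m=\lceil n/L\rceil$, and fix two disjoint sets of $m$ vertices. Consider the copies of $K_{t,t}$ with one side in each set. Let $M$ be their expected number, and let $\Delta$ be the expected number of ordered pairs of copies, equal or not, which share an edge. Janson's inequality \cite[Theorem 2.14]{jlr} says that the probability of having no copy is at most $\exp(-M^2/(2\Delta))$.

Two random $t$-subsets of an $m$-set have $a$ common elements with probability at most $(t^2/m)^a$. As $ab\leq(a^2+b^2)/2$,
$$\frac{\Delta}{M^2}\leq\sum_{a,b=1}^t\Big(\frac{t^2}m\Big)^{a+b}p^{-ab}\leq\left(\sum_{a=1}^t\Big(\frac{t^2p^{-a/2}}m\Big)^a\right)^2.$$
In the last sum the terms with $a<8/\delta$ are $O(t^2/m)$. For large $n$ the other terms are at most $n^{-\delta a/4}\leq n^{-2}$. Hence $\Delta/M^2=O(t^4/m^2)$. There are at most $4^n$ choices of the two sets, so with high probability any $2m$ vertices contain a copy. Now remove copies one at a time.
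\end{proof}

\section{Large entries of Gram matrices}\label{sec:gram}

We first need a way to tell a decoder which of several linear functions are large at a point that it does not know. We use a version of the cutting argument in \cite{cz}. In this version the order of the cuts within a round does not matter, which allows us to send them by Observation \ref{obs:list}.

Let $\K$ be a closed convex set in a finite-dimensional real vector space. Let $f$ be continuous and strictly convex on $\K$, with compact sublevel sets. A \emph{test} is a real-linear map $\phi$ into $\C$ such that $f-|\phi|^2$ is convex on $\K$. A \emph{cut} on $\phi$ in round $s$ is one of the following five conditions on a point $y$:
$$|\phi(y)|\leq\eta_s/4,\qquad\text{or}\qquad\re(\zeta\phi(y))\geq\eta_s/\sqrt2\quad\text{for a given $\zeta$ with }\zeta^4=1.$$

\begin{lemma}\label{lem:cut}
Let $z\in\K$. In each round $s$, let a finite family $\Phi_s$ of tests be given, and possibly a closed convex side condition which $z$ satisfies. There are sets $Q_s$ of cuts on tests in $\Phi_s$, all satisfied by $z$, such that
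\begin{equation}\label{eq:cutcount}
\sum_s|Q_s|\eta_s^2\leq25\big(f(z)-\min_\K f\big)
\end{equation}
and the following holds. Let $\hat z_s$ minimize $f$ among the points of $\K$ which satisfy the cuts and side conditions of rounds $1,\dots,s$. Then for every $\phi\in\Phi_s$,
\begin{equation}\label{eq:separate}
|\phi(z)|\geq\eta_s\ \Longrightarrow\ |\phi(\hat z_s)|>\eta_s/2\ \Longrightarrow\ |\phi(z)|>\eta_s/4.
\end{equation}
\end{lemma}

\begin{proof}
In round $s$, impose the side condition and then add cuts one at a time. Suppose that (\ref{eq:separate}) fails for $\phi$ with the current minimizer $y_0$ in place of $\hat z_s$. If the first implication fails, add a cut of the second kind which $z$ satisfies. If the second implication fails, add the cut of the first kind. In either case the new minimizer $y_1$ has $d=|\phi(y_1-y_0)|\geq\eta_s/5$. For $0<t<1$, the choice of $y_0$ and the convexity of $f-|\phi|^2$ give
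$$f(y_0)\leq f((1-t)y_0+ty_1)\leq(1-t)f(y_0)+tf(y_1)-t(1-t)d^2.$$
Letting $t\to0$, we find that $f(y_1)-f(y_0)\geq d^2\geq\eta_s^2/25$. The minimum never decreases and never exceeds $f(z)$. So each round ends, and (\ref{eq:cutcount}) holds.
\end{proof}

We say that a test $\phi$ is \emph{accepted} in round $s$ if $|\phi(\hat z_s)|>\eta_s/2$. This makes sense whether or not $\phi$ lies in $\Phi_s$. A decoder which knows the cuts and the side conditions can determine $\hat z_s$, and so it knows which tests are accepted. We use Lemma \ref{lem:cut} in two settings.

\smallskip\noindent\emph{Vectors.} Take $\K=\C^n$ and $f(y)=(9/\varepsilon)\|y\|^2$. The map $y\mapsto\ip cy$ is a test whenever $\|c\|^2\leq9/\varepsilon$, and (\ref{eq:cutcount}) gives
\begin{equation}\label{eq:vectors}
\sum_s|Q_s|\tau_s^2=O(\|z\|^2).
\end{equation}

\smallskip\noindent\emph{Matrices.} Let $\K$ consist of the pairs $(P,N)$ of Gram matrices with $\tr P+\tr N\leq t$. Following \cite{christiano,cz}, take
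$$f(P,N)=-16\ln\det(I+P)-16\ln\det(I+N).$$
With $U=I+P$, the second derivative of $-\ln\det(I+P)$ in the Hermitian direction $H$ is
$$\|U^{-1/2}HU^{-1/2}\|_F^2\geq\frac{|H_{ij}|^2}{U_{ii}U_{jj}}\geq\frac{|H_{ij}|^2}4.$$
Since $2|H_{ij}-H'_{ij}|^2\leq4|H_{ij}|^2+4|H'_{ij}|^2$, each map $(P,N)\mapsto P_{ij}-N_{ij}$ is a test. Also $-16t\leq f\leq0$, so
\begin{equation}\label{eq:matrices}
\sum_s|Q_s|\tau_s^2=O(t).
\end{equation}

The next lemma is due to Chen and Zhang \cite{cz}. We include the proof, as it is now short.

\begin{lemma}\label{lem:crude}
With high probability, $\|P-N\|_F^2=O(nL)$ for all Gram matrices $P$ and $N$ such that $P-N$ is a weight matrix of $G$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cut} to $(P,N)$ with $t=2n$, testing every entry in every round. Each cut takes $O(L)$ bits, so the cost is $O(nL)$ by (\ref{eq:matrices}). Output the accepted pairs. By (\ref{eq:separate}) they are edges, and they include all pairs with $|P_{ij}-N_{ij}|\geq\eta_s$. Apply Lemma \ref{lem:cost} with $a_{ij}=|P_{ij}-N_{ij}|/2$ and $d_s=0$.
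\end{proof}

To obtain the exact constant we first find a short list of positions which contains nearly all the large entries. The cuts can then be chosen from that list at negligible cost. The following lemma does not involve the graph.

\begin{lemma}\label{lem:container}
There is a decoder, depending only on $n$ and $\varepsilon$, with the following property. For every Gram matrix $X$ of order $n$ with $\|X\|_F^2\leq nL^{9/8}$, there are messages with outputs $C_s\subseteq V\times V$ such that
\begin{itemize}
\item the cost is at most $(\tr X+13\varepsilon n)L+o(nL)$,
\item $|C_s|=O(nL^2/\tau_s^2)$ for every $s$,
\item $\sum_sd_s\tau_s^2=o(nL)$, where $d_s$ is the number of pairs $(i,j)\notin C_s$ with $i\neq j$ and $|X_{ij}|\geq\tau_s$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $n$ is large. The message in each round has four parts, one for each step below. Only Step 2 contributes to the leading term of the cost.

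\smallskip\noindent\emph{Step 1: large eigenvalues.}
Split the spectral decomposition as $X=X'+X''$, where $X''$ carries the eigenvalues greater than $L^2$. Both parts are Gram matrices, and $\tr X''\leq\|X\|_F^2/L^2\leq nL^{-7/8}$. Apply Lemma \ref{lem:cut} to $(X'',0)$ with $t=nL^{-7/8}$, testing every entry. By (\ref{eq:matrices}), sending the cuts costs $O(nL^{1/8})$. Let $C''_s$ be the set of accepted pairs. It contains all pairs with $|X''_{ij}|\geq\eta_s$, and its size is at most $16\|X\|_F^2/\eta_s^2$.

Put $Y=X'+\varepsilon I$, and choose vectors $x_i$ with $Y_{ij}=\ip{x_i}{x_j}$. The decoder will not know these vectors. We have $\|x_i\|^2\leq1+\varepsilon$ and $\|Y\|_F^2=O(nL^{9/8})$. The eigenvalues of $Y$ lie between $\varepsilon$ and $2L^2$, so
\begin{equation}\label{eq:frame}
\sum_j|\ip z{x_j}|^2\leq2L^2\|z\|^2\qquad\text{for every vector }z.
\end{equation}
Call $j\neq i$ an \emph{$s$-partner} of $i$ if $|Y_{ij}|\geq(1-\varepsilon)\tau_s$. This relation is symmetric, and by (\ref{eq:frame}) each vertex has $O(L^2/\tau_s^2)$ $s$-partners. If $i\neq j$ and $|X_{ij}|\geq\tau_s$, then either $(i,j)\in C''_s$ or $j$ is an $s$-partner of $i$. It remains to locate most pairs of partners.

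Choose independent random sets $R$ and $R'$, which contain each vertex independently with probabilities
$$\theta=L^{-3/4}\qquad\text{and}\qquad\theta'=L^{-1/2}.$$
We bound the error terms in expectation, and fix $R$ and $R'$ at the end.

\smallskip\noindent\emph{Step 2: approximating $x_i$ by its partners in $R$.}
For each $i$ we build a vector $z_i$ by a greedy procedure, as in matching pursuit \cite{mz}. Start with $z_i=0$. In round $s$, do the following for as long as some $s$-partner $r\in R$ of $i$ has $|\ip{z_i}{x_r}|<\eta_s$. For such an $r$ we have $|\ip{x_i-z_i}{x_r}|\geq(1-2\varepsilon)\tau_s$. So some $\lceil\pi/\varepsilon\rceil$th root of unity $\zeta$ satisfies
$$\re\ip{x_i-z_i}{\zeta x_r}\geq(1-3\varepsilon)\tau_s.$$
Add $\tau_s\zeta x_r$ to $z_i$. This lowers $\|x_i-z_i\|^2$ by at least
$$2(1-3\varepsilon)\tau_s^2-(1+\varepsilon)\tau_s^2=(1-7\varepsilon)\tau_s^2.$$
Hence, if $k_{i,s}$ is the number of additions made in round $s$,
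\begin{equation}\label{eq:pursuit}
\sum_sk_{i,s}\tau_s^2\leq\frac{\|x_i\|^2}{1-7\varepsilon}.
\end{equation}
For each $i$ in turn, send the pairs $(r,\zeta)$ used in the round, with $L+O(1)$ bits each, followed by an end mark. Since $\sum_i\|x_i\|^2\leq\tr X+\varepsilon n$ and $\varepsilon\leq1/20$, the cost is at most
$$(\tr X+13\varepsilon n)L+O(n).$$

Let $z_{i,s}$ be the value of $z_i$ after round $s$. The decoder knows the vector $c_{i,s}\in\C^n$, supported on $R$, for which $z_{i,s}=\sum_rc_{i,s}(r)x_r$. As $\|x_i-z_{i,s}\|\leq\|x_i\|$ and $Y\succeq\varepsilon I$,
$$\|z_{i,s}\|\leq3\qquad\text{and}\qquad\|c_{i,s}\|^2\leq9/\varepsilon.$$

Let $B_{i,s}$ be the set of $s$-partners $j$ of $i$ with $|\ip{z_{i,s}}{x_j}|<\eta_s$. By the stopping rule it is disjoint from $R$. For fixed $X$ and $i$, it is determined by the multisets of pairs $(r,\zeta)$ used in rounds $1,\dots,s$. Thus Lemma \ref{lem:sample} applies, with $T_s$ the set of all pairs $(r,\zeta)$ in which $r$ is an $s$-partner of $i$. Together with (\ref{eq:pursuit}) it gives
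\begin{equation}\label{eq:miss1}
\E\sum_{i,s}|B_{i,s}|\tau_s^2=O(nL^{3/4}\log L).
\end{equation}
Define
$$\Gamma_s(i)=\big\{j:\ |\ip{z_{i,s}}{x_j}|\geq\eta_s\text{ and }|\ip{z_{j,s}}{x_i}|\geq\eta_s\big\}.$$
By (\ref{eq:frame}) this set has size $O(L^2/\tau_s^2)$. It contains each $s$-partner $j$ of $i$, unless $j\in B_{i,s}$ or $i\in B_{j,s}$. Nothing defined in this step depends on $R'$.

\smallskip\noindent\emph{Step 3: finding the members of $\Gamma_s(i)$ in $R'$.}
Let $y_i\in\C^n$ be column $i$ of $Y$, with the entries outside $R$ replaced by zero. Then
\begin{equation}\label{eq:coordinates}
\ip{z_{j,s}}{x_i}=\ip{c_{j,s}}{y_i}
\end{equation}
for all $i$, $j$ and $s$. Moreover,
\begin{equation}\label{eq:norms}
\E\sum_{i\in V}\|y_i\|^2=\theta\|Y\|_F^2=O(nL^{3/8}),\qquad \E\sum_{r\in R'}\|y_r\|^2=O(nL^{-1/8}).
\end{equation}
Send $R'$ in the first round, using $n$ bits. For each $r\in R'$, apply Lemma \ref{lem:cut} to the vector $y_r$, using in round $s$ the tests $\ip{c_{i,s}}{\cdot}$ for all $i\in V$. Each cut takes $O(L)$ bits, and an end mark for each $r$ takes $O(1)$ bits. By (\ref{eq:vectors}) and (\ref{eq:norms}), the expected cost is $O(nL^{7/8})$.

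Let $\Gamma'_s(i)$ be the set of $r\in R'$ for which the test $\ip{c_{i,s}}{\cdot}$ is accepted. The decoder knows this set. By (\ref{eq:separate}) and (\ref{eq:coordinates}) it contains $\Gamma_s(i)\cap R'$, and each of its members $r$ satisfies $|\ip{z_{i,s}}{x_r}|>\eta_s/4$. So it has size $O(L^2/\tau_s^2)$ by (\ref{eq:frame}).

\smallskip\noindent\emph{Step 4: finding most of $\Gamma_s(i)$.}
Let $h_{i,s}$ be the least member of $\{1,2,4,\dots\}$ which is at least $\sum_j|\ip{z_{j,s}}{x_i}|^2$. Then $h_{i,s}=O(n)$, so it can be sent with $O(\log L)$ bits. Also $\sum_ih_{i,s}=O(nL^2)$ by (\ref{eq:frame}).

For every $i\in V$, make a new application of Lemma \ref{lem:cut} to $y_i$. In round $s$, use only the tests $\ip{c_{r,s}}{\cdot}$ with $r\in\Gamma_s(i)\cap R'$, and impose the side condition
$$\sum_{j\in V}|\ip{c_{j,s}}y|^2\leq h_{i,s}.$$
The cuts come from a list of size $5|\Gamma'_s(i)|$ which the decoder knows. By Observation \ref{obs:list} and (\ref{eq:vectors}), the cost for vertex $i$ is $O((1+\|y_i\|^2)\log L)$. So the expected cost of this step is $O(nL^{3/8}\log L)$.

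Let $\hat y_{i,s}$ be the minimizer after round $s$ in this application, and put
$$C'_s=\big\{(i,j)\in V\times V:\ |\ip{c_{j,s}}{\hat y_{i,s}}|>\eta_s/2\big\}.$$
The side conditions give $|C'_s|\leq4\sum_ih_{i,s}/\eta_s^2=O(nL^2/\tau_s^2)$. The decoder outputs $C_s=C'_s\cup C''_s$.

Let $B'_{i,s}$ be the set of $j\in\Gamma_s(i)$ with $(i,j)\notin C'_s$. It is disjoint from $R'$, by (\ref{eq:separate}), (\ref{eq:coordinates}) and the second condition in the definition of $\Gamma_s(i)$. Now condition on $R$. The vectors $c_{j,s}$, the side conditions and the sets $\Gamma_s(i)$ are then fixed, so $B'_{i,s}$ is determined by the cuts made for $i$ in rounds $1,\dots,s$. We apply Lemma \ref{lem:sample} to $R'$, with $T_s$ the set of all $5|\Gamma_s(i)|$ cuts on the tests $\ip{c_{j,s}}{\cdot}$ for $j\in\Gamma_s(i)$. (Assign the empty set to any choice of cuts which cannot be satisfied.) After averaging over $R$, equations (\ref{eq:vectors}) and (\ref{eq:norms}) give
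\begin{equation}\label{eq:miss2}
\E\sum_{i,s}|B'_{i,s}|\tau_s^2=O(nL^{7/8}\log L).
\end{equation}

Finally, $d_s\leq\sum_i(2|B_{i,s}|+|B'_{i,s}|)$. By (\ref{eq:miss1}) and (\ref{eq:miss2}), the sum of $\sum_sd_s\tau_s^2$ and the costs of Steps 1, 3 and 4 has expectation $O(nL^{7/8}\log L)$. Fix $R$ and $R'$ for which this sum is at most its expectation.
\end{proof}

We now return to the random graph.

\begin{lemma}\label{lem:key}
Fix $\delta>0$. With high probability the following holds for all Gram matrices $P$, $N$ and $X$ such that $A=P-N$ is a weight matrix of $G$ and $\|X\|_F^2\leq nL^{9/8}$:
$$\sum_{(i,j):\ |A_{ij}|\geq\delta|X_{ij}|}|X_{ij}|^2\leq2\ell\,(\tr X+\delta n).$$
\end{lemma}

\begin{proof}
Take $\varepsilon\leq\delta$, and send the messages of Lemma \ref{lem:container} for $X$. Apply Lemma \ref{lem:cut} to $(P,N)$ with $t=2n$, testing in round $s$ only the entries in $C_s$. By (\ref{eq:matrices}) and Observation \ref{obs:list} with $h=n$, sending these cuts adds $O(n\log L)$ to the cost. Let $F_s$ consist of the accepted members of $C_s$, regarded as unordered pairs. The resulting decoder depends only on $n$ and $\varepsilon$.

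By (\ref{eq:separate}), each pair in $F_s$ has $A_{ij}\neq0$ and is therefore an edge. For $i\neq j$, put $a_{ij}=|X_{ij}|$ if $|A_{ij}|\geq\delta|X_{ij}|$, and $a_{ij}=0$ otherwise. If $a_{ij}\geq\tau_s$, then $|A_{ij}|\geq\eta_s$, so $ij\in F_s$ provided that $(i,j)\in C_s$. Lemmas \ref{lem:cost} and \ref{lem:container} give
$$\sum_{i<j}a_{ij}^2\leq\frac{(\tr X+13\varepsilon n)\ell}{(1-\varepsilon)^2}+o(n\ell).$$
The sum in the statement is twice the left-hand side, because $A$ has zero diagonal. Since $\tr X\leq n$, the result follows when $\varepsilon$ is small enough in terms of $\delta$.
\end{proof}

\section{Weight matrices of a random graph}\label{sec:optimal}

We can now carry out the plan described in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Fix $0<p<1$ and $0<\delta<1$. With high probability every weight matrix $W$ of $G(n,p)$ satisfies
$$n_+(W)\geq\frac{\mu(W)-\delta n}{2\log_{1/p}n}.$$
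Further, fix $0<c<1/2$. With high probability the least value of $n_+(W)$ among the weight matrices with $\mu(W)\geq cn$ is $(1+o(1))cn/(2\log_{1/p}n)$.
\end{theorem}

\begin{proof}
Assume that $G$ satisfies the conclusions of Lemma \ref{lem:crude} and of Lemma \ref{lem:key}, the latter with $\delta/2$ in place of $\delta$. Let $P$ and $N$ be given by Lemma \ref{lem:scale}, and put $A=P-N$ and $m=2\mu(W)$. We may assume that $m>0$. Since $PN=0$,
$$\|P\|_F^2+\|N\|_F^2=\|A\|_F^2=O(nL).$$
So for large $n$ both $P$ and $N$ can serve as $X$ in Lemma \ref{lem:key}.

Let $E$ be the set of ordered pairs with $|A_{ij}|\geq\delta|P_{ij}|$. On $E$ we have $|N_{ij}|\leq|P_{ij}|+|A_{ij}|\leq(2/\delta)|A_{ij}|$. Therefore each of the sums $\sum_E|P_{ij}|^2$ and $\sum_E|N_{ij}|^2$ is at most $2\ell(m+\delta n)$. Using $PN=0$ again, and then the Cauchy--Schwarz inequality,
\begin{align*}
\|P\|_F^2=\tr(AP)&\leq\sum_{i,j}|A_{ij}||P_{ij}|\\
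&\leq\delta\|P\|_F^2+\sum_E\big(|P_{ij}|^2+|P_{ij}||N_{ij}|\big)\\
&\leq\delta\|P\|_F^2+4\ell(m+\delta n).
\end{align*}
By Observation \ref{obs:rank},
$$n_+(W)\geq\rank P\geq\frac{(1-\delta)m^2}{4\ell(m+\delta n)}\geq\frac{(1-\delta)(m-\delta n)}{4\ell}\geq\frac{m-2\delta n}{4\ell}.$$
This proves the first statement.

For the second, let $t=\lfloor(2-\delta)\ell\rfloor$. By Lemma \ref{lem:biclique}, with high probability $G$ contains $\lceil cn/t\rceil$ disjoint copies of $K_{t,t}$. The adjacency matrix $W$ of their union is a weight matrix of $G$ with $\mu(W)\geq cn$ and $n_+(W)=\lceil cn/t\rceil$. As $\delta$ is arbitrary, this matches the lower bound.
\end{proof}

Bollob\'as \cite{bollobas} determined the chromatic number of a dense random graph. Applied to the complement of $G$, his theorem says that with high probability
\begin{equation}\label{eq:bollobas}
\overline\chi(G)=(1+o(1))\frac n{2\ell}.
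\end{equation}

\begin{theorem}\label{thm:half}
For fixed $0<p<1$, with high probability $G=G(n,p)$ satisfies
$$\iota(G)\geq(1-o(1))\frac n{4\log_{1/p}n}=\left(\tfrac12-o(1)\right)\overline\chi(G).$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:biclique}, $G$ has a matching with $n/2-o(n)$ edges. So the matrix $W$ of Observation \ref{obs:generic} has $\mu(W)=n/2-o(n)$ and $n_+(W)\leq\iota(G)$. Apply Theorem \ref{thm:main} and (\ref{eq:bollobas}).
\end{proof}

The factor of two comes from the terms $|P_{ij}||N_{ij}|$ in the proof of Theorem \ref{thm:main}. It disappears when $N$ is small.

\begin{theorem}\label{thm:conditioned}
Fix $0<p<1$, and let $1\leq K=o(\log n)$. With high probability, every weight matrix of $G=G(n,p)$ whose least eigenvalue is at least $-K$ has at least $(1-o(1))\overline\chi(G)$ eigenvalues greater than $-1$. In particular, among the weight matrices whose negative eigenvalues are within a factor $K$ of one another, the least value of $n_{\geq0}$ is $(1+o(1))\overline\chi(G)$.
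\end{theorem}

\begin{proof}
Fix $0<\delta<1$, and assume the conclusions of Lemmas \ref{lem:crude} and \ref{lem:key}. Let $W$ have least eigenvalue at least $-K$, and let $k$ of its eigenvalues exceed $-1$. Put $P_0=(W+I)_+$ and $N_0=P_0-W$. Then $\rank P_0=k$ and $I\preceq N_0\preceq KI$, and the two matrices have the same diagonal.

Let $D$ be diagonal with entries $(N_0)_{ii}^{-1/2}\leq1$. The matrices $P=DP_0D$ and $N=DN_0D$ have unit diagonal, and $A=P-N$ is a weight matrix. Since $N\preceq KI$, we have $\|N\|_F^2\leq Kn$. Lemma \ref{lem:crude} then gives $\|P\|_F^2=O(nL)$, so Lemma \ref{lem:key} applies with $X=P$. Wherever $|A_{ij}|<\delta|P_{ij}|$, we have $|N_{ij}|\geq(1-\delta)|P_{ij}|$. Hence
$$\frac{n^2}k\leq\|P\|_F^2\leq2\ell(1+\delta)n+\frac{Kn}{(1-\delta)^2}.$$
As $K=o(\ell)$ and $\delta$ is arbitrary, the first statement follows from (\ref{eq:bollobas}).

For the second, note that a nonzero weight matrix has a negative eigenvalue. Multiply the matrix by a positive constant so that its largest negative eigenvalue is $-1$, and apply the first statement. The upper bound comes from a partition into cliques, for which every negative eigenvalue is $-1$.
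\end{proof}

\section{Paley 13}\label{sec:paley}

The Paley graph $P(q)$, for a prime $q\equiv1\pmod4$, has the integers modulo $q$ as vertices, and joins two of them when they differ by a nonzero square. Large Paley graphs, like random graphs, have a large gap between $\alpha$ and $\iota$. This follows from two recent results. Chen and Zhang \cite{cz} show that
$$\iota(G)\geq\frac{d-\lambda_n}{\lambda_2-\lambda_n}$$
whenever the complement of $G$ is $d$-regular, with $0<d<n-1$ and eigenvalues $\lambda_1\geq\dots\geq\lambda_n$. So $\iota(P(q))\geq(\sqrt q+1)/2$. Cochrane \cite{cochrane} shows that the clique number of $P(q)$, which equals its independence number, is $O(q^{2/5})$. Thus the inertia bound is tight for only finitely many primes $q$.

Tightness for $q=13$ was left open in \cite{eg,sinkovic}. We settle it with a weighting which is invariant under the stabilizer of a vertex.

\begin{theorem}\label{thm:paley}
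The graph $P(13)$ has an integer weight matrix with 3 positive and 10 negative eigenvalues. Thus its inertia bound is tight.
\end{theorem}

\begin{proof}
The nonzero squares modulo 13 are $\pm1,\pm3,\pm4$, which are the powers of 4. For $j$ modulo 6, put $s_j=4^j$ and $t_j=2\cdot4^j$. The following table lists the 39 edges and their weights.
\begin{center}
\begin{tabular}{c|ccccccc}
edge & $0s_j$ & $s_js_{j+1}$ & $t_jt_{j+2}$ & $t_jt_{j+3}$ & $t_js_j$ & $t_js_{j+2}$ & $t_js_{j+3}$\\ \hline
$j=0$ & $0,1$ & $1,4$ & $2,6$ & $2,11$ & $2,1$ & $2,3$ & $2,12$\\
weight & $1$ & $1$ & $-5$ & $-7$ & $-1$ & $1$ & $2$
\end{tabular}
\end{center}
For each sixth root of unity $\zeta$, take the vectors $6^{-1/2}\sum_j\zeta^je_{s_j}$ and $6^{-1/2}\sum_j\zeta^je_{t_j}$. Together with $e_0$ they form an orthonormal basis in which the weight matrix is block diagonal. For $\zeta\neq1$ the block is
$$\begin{bmatrix}\zeta+\zeta^{-1}&\overline w\\ w&-5(\zeta^2+\zeta^{-2})-7\zeta^3\end{bmatrix},\qquad w=-1+\zeta^2+2\zeta^3.$$
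These five blocks are as follows.
\begin{center}
\begin{tabular}{c|cccc}
$\zeta$ & diagonal & $|w|^2$ & determinant & signs of eigenvalues\\ \hline
$e^{\pm\pi i/3}$ & $1,\ 12$ & $13$ & $-1$ & $+,-$\\
$e^{\pm2\pi i/3}$ & $-1,\ -2$ & $1$ & $1$ & $-,-$\\
$-1$ & $-2,\ -3$ & $4$ & $2$ & $-,-$
\end{tabular}
\end{center}
They contribute 2 positive and 8 negative eigenvalues. The remaining block belongs to $e_0$ and $\zeta=1$, and is
$$\begin{bmatrix}0&\sqrt6&0\\ \sqrt6&2&2\\0&2&-17\end{bmatrix}.$$
It has determinant 102 and negative trace, so it has 1 positive and 2 negative eigenvalues. Since $\{0,2,7\}$ is independent, $\alpha(P(13))=\iota(P(13))=3$.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:half} answers Question \ref{qu:main} to within a factor of two, and Theorem \ref{thm:conditioned} answers it asymptotically for matrices whose negative eigenvalues are of comparable size. We expect that the factor of two is never achieved.

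\begin{question}
Is $\iota(G(n,p))=(1+o(1))\overline\chi(G(n,p))$ with high probability?
\end{question}

The matrices which attain the bound in Theorem \ref{thm:main} have nullity $n-o(n)$, so they give poor bounds on $\alpha$. They show, however, that a positive answer must make use of the small nullity of an optimal matrix, and not only of a large matching in its support. Lemma \ref{lem:scale} loses this information, since the negative eigenvalues may be of very different sizes.

For Paley graphs the lower bound in Section \ref{sec:paley} is much smaller than the value for a random graph of the same order. We end with two questions about them.

\begin{question}
Is $\iota(P(q))=q^{1-o(1)}$ for primes $q\equiv 1\pmod 4$?
\end{question}

\begin{question}
Is there a prime $q>13$ for which some real weight matrix of $P(q)$ attains the independence number?
\end{question}

\end{document}
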